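# Screening $p$-Hackers by Aligning Interests: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Echenique and He proved that releasing data with noise screens out uninformed $p$-hackers, and that the data owner's payoff approaches the first best as the sample grows. This paper gives a short proof of their theorem, under the same assumptions, that never solves for a researcher's optimal behavior. Noise makes the validation test reliable against every strategy. When the test makes no mistake, the researcher and the data owner receive the same payoff, so the owner inherits whatever the researcher can guarantee for himself. The argument also recovers their sample-size bound. A separate short argument gives their formula for the optimal noise in a special case and corrects one of its comparative statics.

## 1 Introduction

A researcher who searches through enough covariates will find one that fits the outcome by accident. Echenique and He (2024), henceforth EH, show that a data owner can defend against this by publishing a noisy copy of the data and having findings checked on the original. Their main theorem, Proposition 1 of EH, says that this defense is asymptotically as good as knowing which researchers have real expertise.

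Researchers in their model are strategic, and an expert may himself prefer to mine the data. It therefore seems that one must first work out what each type of researcher does. The purpose of this paper is to show that this step can be skipped.

### 1.1 Setup and Key Results

A researcher proposes a cause for an outcome, and the proposal is adopted if it passes a test on the raw data. The researcher values being right and being adopted. The data owner wants only correct proposals adopted. These objectives conflict only when the test makes a mistake, which gives the inequality

$$
\text{owner's payoff}\ \ge\ \text{researcher's payoff}\ -\ 2\cdot\mathbf 1_{\{\text{the test errs}\}}. \tag{1}
$$

With enough noise the test rarely errs, whatever the researcher does. An expert can secure a payoff close to 1, and any researcher secures at least 0. Taking expectations in (1) gives the theorem.

### 1.2 Comparison with the Original Proof

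The only earlier proof I know is that of EH. It starts by characterizing best responses (their Lemma 1), which requires ranking the null covariates, comparing the likelihoods of the expert's two candidates, and comparing those candidates' posterior chances of passing. It then treats the two types separately. For the expert it needs a further estimate, showing that he rarely abandons his candidates to mine the data.

Inequality (1) replaces both the characterization and that estimate, and it applies to the two types at once. I keep from EH their three binomial probabilities and their idea of comparing the expert's optimal strategy with a simple counting rule. The complete proof is in Appendix A.1, and the only theorem it uses is the weak law of large numbers.

### 1.3 Related Literature

Flipping binary data at random goes back to Warner (1965). Dwork et al. (2015) use noise to keep adaptive data analysis valid, and Tian and Taylor (2018) use it for inference after selection.

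Conditioning on all of the noisy data makes the selection rule irrelevant. This is the principle behind the data fission of Leiner et al. (2025). The conditional distribution I use is a special case of their Bernoulli example, and EH also compute it in proving their Lemma 1.

Section 3 relies on two classical facts: an even jury is no more accurate than a jury with one member fewer, and a binomial tail is the distribution function of a uniform order statistic (see David and Nagaraja, 2003, for the latter). Both are derived where they are used.

## 2 Model and Asymptotically Optimal Screening

### 2.1 The Baseline Model

The model is that of EH.

#### 2.1.1 The Raw Dataset

There are $N$ independent observations of a binary outcome $Y$ and of binary covariates $X^a$, indexed by $a\in A=[0,1]$. Two labels, the *true cause* $a^*$ and the *red herring* $a^r$, are independent and uniform on $A$. Each $X_n^{a^*}$ is a fair coin, and $Y_n$ equals it with probability $\psi\in(1/2,1]$. Every entry $X_n^a$ with $a\ne a^*$, including those of the red herring, is a fair coin independent of everything else. A covariate *matches* in observation $n$ if its entry equals $Y_n$.

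#### 2.1.2 Players and Their Incentives

A *principal* owns the data, and an *agent* proposes a covariate $\hat a$. With probability $1-h$ the agent is a *maven*, who knows the unordered pair $\{a^*,a^r\}$. With probability $h$ he is a *hacker*, who knows nothing about either label.

A covariate *passes* if it matches in at least $M=\lfloor\gamma N\rfloor$ observations of the raw data, where $1/2<\gamma<\psi$. An agent of type $\theta$ receives

$$
u=w_\theta\,\mathbf 1_{\{\hat a=a^*\}}+(1-w_\theta)\,\mathbf 1_{\{\hat a\text{ passes}\}},
$$

with an arbitrary weight $w_\theta\in[0,1]$. The principal receives

$$
v=\mathbf 1_{\{\hat a=a^*,\ \hat a\text{ passes}\}}-\mathbf 1_{\{\hat a\ne a^*,\ \hat a\text{ passes}\}}.
$$

#### 2.1.3 Dissemination Noise

The principal announces $q\in[0,1/2]$ and flips each covariate entry independently with probability $q$. The agent sees $Y$ and the resulting columns $\hat X^a$ before he proposes. Write $W_N(q)=\mathbb E[v]$ for the principal's payoff when both types act optimally.

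#### 2.1.4 Remarks about the Model

First, I treat the continuum as EH do. A hacker names $a^*$ or $a^r$ with probability zero, and Bayes' rule applies to a column selected from the released data just as it does to a fixed column.[^1]

Second, a hacker with $w_{\text{hacker}}=1$ is indifferent among all proposals. In Section 3, and when $q=0$, I follow EH and let him propose a *perfect fit*, meaning a covariate with $\hat X^a=Y$. Proposition 1 needs no tie-breaking rule.

[^1]: To put this on an ordinary probability space, let the agent look up countably many released columns in sequence and then name a covariate. Each choice is a measurable function of what he knows and a private random seed, and each column is drawn when first needed. Every pattern in $\{0,1\}^N$ appears after finitely many new look-ups almost surely, so a perfect fit is always available. Now run a hacker's strategy on data in which all columns are independent of $Y$. The countable set of labels he touches is independent of $(a^*,a^r)$ and so almost surely contains neither. On that event the run coincides with his run on the actual data.

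### 2.2 Screening Using Noise

The released column of the true cause matches in each observation with probability $p=\psi(1-q)+(1-\psi)q$. Define

$$
\begin{aligned}
\alpha&=\mathbb P[\operatorname{Binom}(N,1-q)\ge M],\\
\beta&=\mathbb P[\operatorname{Binom}(N,\psi)<M],\\
\eta&=\mathbb P[\operatorname{Binom}(N,p)\le \operatorname{Binom}(N,1/2)],
\end{aligned}
$$

where the two binomials in the last line are independent. The first result is the main theorem of EH, together with an error bound.

**Proposition 1.** *Let $1-\gamma<q<1/2$. For all weights $w_{\text{maven}},w_{\text{hacker}}\in[0,1]$ and all optimal strategies of the two types,*

$$
1-h-(2\alpha+3\beta+\eta)\ \le\ W_N(q)\ \le\ 1-h,
$$

*and $W_N(q)\to1-h$ as $N\to\infty$.*

Each error term corresponds to one assumption. False proposals rarely pass because $1-q<\gamma$. The true cause rarely fails because $\gamma<\psi$. The maven can tell his two candidates apart because $q<1/2$.

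Without noise, the hacker's false proposal always passes, so $W_N(0)\le1-2h$. Noise is therefore strictly better than no noise once $2\alpha+3\beta+\eta<h$. This yields Proposition 2 of EH with the same constants.

**Proposition 2.** *Let $h>0$ and $1-\gamma<q<1/2$. Then $W_N(q)>W_N(0)$ whenever*

$$
N\ge\max\left\{\frac{\ln(8/h)}{2(q+\gamma-1)^2},\ \frac{2\ln(32/h)}{(p-1/2)^2},\ \frac{\ln(16/h)}{2(\psi-\gamma)^2}\right\}.
$$

## 3 Optimal Dissemination Noise in a Special Case

EH also solve a variant exactly. In it, $X^{a^*}=Y$ and $X^{a^r}=1-Y$, a covariate passes only if it matches in all $N$ raw observations, and $w_{\text{maven}}>1/2$. Take $N\ge2$ and $0<h<1$, and put

$$
C_N=\binom{2N-1}{N},\qquad q_N=\left(\frac{h}{(1-h)\,C_N}\right)^{1/(N-1)}.
$$

**Proposition 3.** *The unique optimal noise level is $q^*=\min\{q_N,1/2\}$. It is nondecreasing in $h$ and tends to $1/4$ as $N\to\infty$. It is nonincreasing over all $N\ge2$ if and only if $h\ge9/19$.*

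The formula and the monotonicity in $h$ are from Proposition 3 of EH. In the proof given here, the maven's problem is a majority vote among $2N-1$ independent voters, and his marginal loss from noise is the density of a median.

EH also state that the optimal noise falls with the number of observations. This needs a restriction on $h$. For example, at $h=1/10$ their formula gives $q^*=1/27\approx0.037$ for $N=2$ and $q^*=1/\sqrt{90}\approx0.105$ for $N=3$.

## 4 Concluding Discussion

Dissemination noise makes it nearly impossible for a researcher to gain from a false proposal, and his self-interest then works for the principal. The lower bound in Proposition 1 asks little of him. The hacker may follow any strategy, and the maven need only do as well for himself as he would by counting matches. Nor does that bound use the continuum. Its proof applies unchanged to any finite set of covariates, with $(a^*,a^r)$ a uniformly drawn pair of distinct labels.

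## A Proofs

### A.1 Proof of Proposition 1

*Proof.* Say that the test *errs* if $a^*$ does not pass (whether or not it is proposed), or if $\hat a\ne a^*$ and $\hat a$ passes.

The first event has probability $\beta$. For the second, recall that the raw entries of any $a\ne a^*$ are independent fair coins, so the flips in that column are independent of the released data. Given $a^*$ and everything the agent knows, a proposal $\hat a\ne a^*$ thus matches in the raw data independently across observations, each time with probability $q$ or $1-q$. Both are at most $1-q$, so it passes with probability at most $\alpha$. Under any strategy, then, the test errs with probability at most $\alpha+\beta$.

If the test does not err, $\hat a$ passes exactly when $\hat a=a^*$, and so $v=u$. If it errs, $v\ge-1\ge u-2$. This proves (1).

The maven could propose whichever of his two candidates has more matches in the released data. Outside an event of probability at most $\eta+\beta$, this rule picks $a^*$ and $a^*$ passes, which pays him 1. Since $u\ge0$ always, his optimal strategy earns at least $1-\eta-\beta$, and the hacker earns at least 0. Taking expectations in (1),

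$$
W_N(q)\ \ge\ (1-h)(1-\eta-\beta)-2(\alpha+\beta)\ \ge\ 1-h-(2\alpha+3\beta+\eta).
$$

Also $W_N(q)\le\mathbb P[\hat a=a^*]\le1-h$, because a hacker names $a^*$ with probability zero. Finally, $M/N\to\gamma$, $1-q<\gamma<\psi$ and $p>1/2$, so $\alpha,\beta,\eta\to0$ by the weak law of large numbers. ∎

### A.2 Proof of Proposition 2

*Proof.* I use the inequality of Hoeffding (1963). If $S$ is a sum of $N$ independent variables, each confined to an interval of length $L$, then for $t\ge0$ both $\mathbb P[S-\mathbb ES\ge t]$ and $\mathbb P[S-\mathbb ES\le-t]$ are at most $e^{-2t^2/(NL^2)}$.

Put $d=q+\gamma-1$ and $\Delta=p-1/2=(2\psi-1)(1/2-q)$. Applying the inequality with $L=1$ for $\beta$ and $L=2$ for $\eta$, the hypothesis on $N$ gives

$$
\beta\le e^{-2N(\psi-\gamma)^2}\le h/16,\qquad \eta\le e^{-N\Delta^2/2}\le h/32.
$$

The bound on $\alpha$ must allow for the rounding in $M$. Since $M>\gamma N-1$, taking $t=Nd-1$ gives $\alpha\le e^{4d-2Nd^2}$. (If $Nd<1$, the right side exceeds 1 and the bound is trivial.) There are two cases.

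- If $d\le1/4$, then $\alpha\le e\cdot e^{-2Nd^2}\le eh/8$.
- If $d>1/4$, then $1/4<d<q<1/2$, so $\Delta<1/4<d$. Hence $\alpha\le e^2\,e^{-2N\Delta^2}\le e^2(h/32)^4\le eh/8$.

In both cases $2\alpha+3\beta+\eta\le(e/4+3/16+1/32)\,h<h$. By Proposition 1, $W_N(q)>1-2h\ge W_N(0)$. ∎

### A.3 Proof of Proposition 3

*Proof.* The hacker almost surely proposes a covariate outside $\{a^*,a^r\}$. As in A.1, it passes with probability at most $(1-q)^N$, and a perfect fit attains this bound. The principal therefore gets $-(1-q)^N$ from a hacker.

If the maven proposes one of his candidates, then $u=v=\mathbf 1_{\{\hat a=a^*\}}$, since $a^*$ always passes and $a^r$ never does. The likelier candidate gives him at least $1/2$ in expectation, while any other covariate gives at most $1-w_{\text{maven}}<1/2$. So the principal gets from a maven the highest attainable probability of identifying $a^*$.

Regard each of the $2N$ released entries of the two candidates as a vote. It votes for its own column if it matches, and for the other column if it does not. A vote is wrong exactly when the entry was flipped. By Bayes' rule, a candidate with at least $N$ votes is at least as likely as its rival. It is therefore optimal to ignore one fixed vote and follow the majority of the other $2N-1$.

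Generate the flips from independent uniform variables on $[0,1]$, flipping an entry when its variable is below $q$. The majority is wrong exactly when the median of $2N-1$ such variables is below $q$. Call this probability $F(q)$. There are $C_N$ choices for the $N$ smallest variables and $N$ choices for the largest among them, so the median has density $F'(q)=NC_N\,q^{N-1}(1-q)^{N-1}$. Thus $W_N(q)=(1-h)(1-F(q))-h(1-q)^N$, and

$$
W_N'(q)=N(1-q)^{N-1}\left[h-(1-h)\,C_N\,q^{N-1}\right].
$$

The bracket is positive for $q<q_N$ and negative for $q>q_N$. Hence $q^*=\min\{q_N,1/2\}$ is the unique maximizer, and it is nondecreasing in $h$.

Since $C_2=3$ and $C_k/C_{k-1}=4-2/k$, the number $1/q_N$ is the geometric mean of the first $N-1$ terms of the sequence

$$
\frac{3(1-h)}{h},\quad 4-\frac23,\quad 4-\frac24,\quad 4-\frac25,\quad\dots
$$

The terms tend to 4, so $q^*\to1/4$. If $h\ge9/19$, the first term is at most $10/3$. The sequence and its geometric means are then nondecreasing, so $q^*$ is nonincreasing in $N$. If $h<9/19$, the first term exceeds $10/3$ and $q_2<q_3<3/10$, so $q^*$ rises from $N=2$ to $N=3$. ∎
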